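\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\cb}{\mathrm{C}_{\mathrm{b}}}
\DeclareMathOperator{\deff}{def}

\begin{document}

\title[Positive words and relative bounded cohomology]
{Positive words and the relative second bounded cohomology of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a free group of finite rank $n\geq2$ and $H$ a finitely generated
subgroup. Pagliantini and Rolli proved that $\hb^2(\Ga,H;\RR)$ vanishes if $H$
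has finite index, and that otherwise it contains an isometric copy of
$\oplus_\infty^n\D(\ZZ)$, where $\D(\ZZ)$ is the defect space of the integers.
We give a short, elementary proof of this theorem, including the isometry. It
works in any basis of $\Ga$ and embeds $\ell^\infty$ by counting positive words
that do not occur in elements of $H$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Bounded cohomology}, as developed by Gromov \cite{Gromov}, comes with a
natural semi-norm. In degree two, classes are usually produced from
\emph{quasimorphisms}, that is, from functions $f:\Ga\to\RR$ on a group whose
\emph{defect}
\[
\deff f=\sup_{g,h\in\Ga}|f(g)+f(h)-f(gh)|
\]
is finite. On a free group the classical examples are the counting
quasimorphisms of Brooks \cite{Brooks}, which span an infinite-dimensional space
of classes \cite{Mit}. The split quasimorphisms of Rolli \cite{Rolli,Rolli2}
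form a second family, for which the norm of each class is known exactly. They
lead to the \emph{defect space} $\D(\ZZ)$, which consists of the bounded
functions $f:\ZZ\to\RR$ with $f(-k)=-f(k)$ and is normed by $\deff f$.

\medskip

Pagliantini and Rolli used split quasimorphisms to obtain the following result
on the bounded cohomology of a pair. Here $\oplus_\infty^n$ denotes the direct
sum of $n$ copies with the maximum norm.

\begin{thm}[{\cite[Theorem 1.1]{PR}}]\label{thm:main}
For a finitely generated subgroup $H$ of a free group $\Ga$ of finite rank
$n\geq2$, these four conditions are equivalent:
\begin{enumerate}
\item the index of $H$ in $\Ga$ is infinite;
\item $\hb^2(\Ga,H;\RR)\neq0$;
\item $\dim_\RR\hb^2(\Ga,H;\RR)=\infty$;
\item $\oplus_\infty^n\D(\ZZ)$ embeds linearly and isometrically in
$\hb^2(\Ga,H;\RR)$.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof. The starting point is that
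the defect is a supremum over a countable set. Hence $\oplus_\infty^n\D(\ZZ)$ is
isometric to a subspace of the space $\ell^\infty$ of bounded real sequences
$c=(c_k)_{k\geq1}$, and (i)$\Rightarrow$(iv) reduces to the next statement.

\begin{prop}\label{prop:key}
Let $\Ga$ and $H$ be as in Theorem~\ref{thm:main}, with $H$ of infinite index.
There is a linear map $c\mapsto f_c$ from $\ell^\infty$ to the quasimorphisms on
$\Ga$ that vanish on $H$, such that
\[
\deff f_c\leq\|c\|_\infty\leq\deff(f_c+\beta)
\]
for every $c\in\ell^\infty$ and every bounded function $\beta:\Ga\to\RR$.
\end{prop}

The $f_c$ are weighted sums of counting quasimorphisms of \emph{positive} words,
that is, words without inverse letters. Positivity is used twice. Positive words
can be concatenated without cancellation, which makes it easy to find one that
occurs in no element of $H$. Also, a positive word or its inverse can cross the
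centre of a tripod along at most two of the three sides, which gives the sharp
bound on the defect.

\medskip

The proof in \cite{PR} first changes the basis of $\Ga$, by an induction on
Schreier graphs and their cores, until no power of a basis element is conjugate
into $H$. It then appeals to \cite{Rolli2} for the norm of a split class and for
isometric embeddings between defect spaces. None of these steps is needed here.
The only outside result we use is $\mathrm{H}^2(\Ga;\RR)=0$, and it enters only
in the finite index case. Huangfu and Wan \cite{HW} have extended the
equivalence of (i) and (iii) to Morse subgroups of groups with contracting
elements, using projection complexes. Their theorem does not give an isometry.

The closest earlier argument is that of K\k{e}dra and Libman \cite{KL}. They
call a reduced word that occurs in no element of $H$ a \emph{killer word}, and
they observe that counting any word containing it gives a quasimorphism that
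vanishes on $H$. This is a quick route to non-zero relative classes, but it does
not give their norms. Our Lemma~\ref{lem:killer} follows the vertex-by-vertex
induction in \cite[Appendix A]{KL}, with positivity replacing their lemma on
extending reduced paths in the core graph.

Our two estimates also have antecedents. Sums of counting quasimorphisms with
bounded coefficients over a non-overlapping family go back to Grigorchuk
\cite{Grig} and are studied by Fournier-Facio \cite{FF}. Lemma~\ref{lem:upper}
adapts to such sums the tripod argument for monotone words in
\cite[Section 2.3]{Calegari}. Lemma~\ref{lem:lower} is a special case of the
fact that homogenization at most doubles the defect (see \cite{Bavard} and
\cite[Lemma 2.58]{Calegari}), which Rolli also uses to compute norms. What we
add is the passage through $\ell^\infty$ and an explicit family of positive
killer words for which the two estimates meet.

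\subsection{Structure of the paper}
Section~\ref{sec:bc} fixes the definitions and settles the finite index case.
Section~\ref{sec:qm} contains the two estimates for defects. In
Section~\ref{sec:proof} we construct the words and prove
Proposition~\ref{prop:key} and Theorem~\ref{thm:main}.

\section{Relative bounded cohomology}\label{sec:bc}

For a group $\Ga$ and a subgroup $H$, let $\cb^k(\Ga,H)$ be the space of bounded
functions $\Ga^k\to\RR$ that vanish on $H^k$. In low degrees the coboundary
operator is
\begin{align*}
df(g,h)&=f(g)+f(h)-f(gh),\\
dz(g,h,l)&=z(h,l)-z(gh,l)+z(g,hl)-z(g,h).
\end{align*}
The space $\hb^2(\Ga,H;\RR)$ is the quotient of $\{z\in\cb^2(\Ga,H)\mid dz=0\}$
by $d\cb^1(\Ga,H)$. The semi-norm $\|\cdot\|_\infty$ of a class is the infimum of
the supremum norms of its representatives. In particular, a quasimorphism $f$
that vanishes on $H$ defines a class $\omega_f=[df]\in\hb^2(\Ga,H;\RR)$, and
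\begin{equation}\label{eq:norm}
\|\omega_f\|_\infty=\inf\{\deff(f+\beta)\mid\beta\in\cb^1(\Ga,H)\}.
\end{equation}

The following is the usual transfer argument
(compare \cite[Proposition 8.6.2]{Monod}), written out for free groups.

\begin{prop}\label{prop:finite}
If $\Ga$ is free and $H<\Ga$ has finite index, then $\hb^2(\Ga,H;\RR)=0$.
\end{prop}

\begin{proof}
Let $z\in\cb^2(\Ga,H)$ be a cocycle. Since $\mathrm{H}^2(\Ga;\RR)=0$, we have
$z=df$ for some $f:\Ga\to\RR$. Then $f$ is a quasimorphism and $f|_H$ is a
homomorphism.

Choose a set $T$ of representatives of the right cosets of $H$. For $t\in T$ and
$g\in\Ga$ write $tg=\kappa(t,g)\,t_g$ with $\kappa(t,g)\in H$ and $t_g\in T$.
The map $t\mapsto t_g$ permutes $T$, and
$\kappa(t,gh)=\kappa(t,g)\kappa(t_g,h)$. Therefore
\[
\tau(g)=\frac1{|T|}\sum_{t\in T}f(\kappa(t,g))
\]
is a homomorphism on $\Ga$. Both $f(t)+f(g)$ and $f(\kappa(t,g))+f(t_g)$ lie
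within $\deff f$ of $f(tg)$, so averaging over $t$ gives
$|f-\tau|\leq2\deff f$. On $H$ the function $f-\tau$ is a bounded homomorphism,
hence zero. Thus $z=d(f-\tau)$ with $f-\tau\in\cb^1(\Ga,H)$.
\end{proof}

\section{Quasimorphisms and their defects}\label{sec:qm}

\subsection{Quasimorphisms}
Our lower bound is valid in any group.

\begin{lemma}\label{lem:lower}
Let $\varphi$ be a quasimorphism on a group, and let $g,h$ be elements such that
$\varphi$ is bounded on the positive powers of some conjugate of $gh$. Then
\[
|\varphi(g^m)+\varphi(h^m)|\leq2m\deff\varphi\qquad\text{for all }m\geq1.
\]
\end{lemma}

\begin{proof}
Put $D=\deff\varphi$. Conjugation by a fixed element changes $\varphi$ by a
bounded amount, so $\varphi$ is bounded on the positive powers of every
conjugate $x$ of $gh$. Letting $l\to\infty$ in
$|\varphi(x^l)-l\varphi(x)|\leq lD$ gives $|\varphi(x)|\leq D$ for all such $x$.
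The identity
\[
g^{i+1}h^{i+1}=\bigl(g^i(gh)g^{-i}\bigr)\,g^ih^i
\]
shows that $g^mh^m$ is a product of $m$ conjugates of $gh$. Hence
$|\varphi(g^mh^m)|\leq mD+(m-1)D$. Finally, $\varphi(g^m)+\varphi(h^m)$ lies
within $D$ of $\varphi(g^mh^m)$.
\end{proof}

\subsection{Counting quasimorphisms}
From now on $\Ga$ is a free group with a fixed basis. We identify its elements
with reduced words and write $|g|$ for the length of $g$. Basis elements are
\emph{positive} letters and their inverses are \emph{negative} letters. A word
is positive (negative) if all its letters are. For a non-empty positive word
$w$, let $C_w(g)$ be the number of occurrences of $w$ in $g$ minus the number of
occurrences of $w^{-1}$ in $g$. Note that $C_w(g^{-1})=-C_w(g)$.

\begin{defi}
A family $(w_j)$ of non-empty positive words is \emph{non-overlapping} if,
whenever an occurrence of $w_i$ and an occurrence of $w_j$ in a word share a
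position, we have $i=j$ and the two occurrences coincide.
\end{defi}

Taking inverses, the same then holds for the words $w_j^{-1}$. A positive and a
negative subword never share a position. So the occurrences of all the
$w_j^{\pm1}$ in a given word are pairwise disjoint, and in particular the sum in
the next lemma is finite at each element of $\Ga$.

\begin{lemma}\label{lem:upper}
If $(w_j)$ is non-overlapping and $|\lambda_j|\leq M$ for all $j$, then
$f=\sum_j\lambda_jC_{w_j}$ satisfies $\deff f\leq2M$.
\end{lemma}

\begin{proof}
When the concatenation $x^{-1}y$ is reduced, put
\[
e(x,y)=f(x^{-1}y)-f(x^{-1})-f(y).
\]
Only an occurrence of some $w_j^{\pm1}$ containing both the last letter of
$x^{-1}$ and the first letter of $y$ contributes to $e(x,y)$. There is at most
one such occurrence, so $|e(x,y)|\leq M$. There is none if $x$ or $y$ is empty.
There is also none if $x$ and $y$ begin with letters of the same sign, since
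then the two letters at the junction have opposite signs.

Given $g,h\in\Ga$, let $y$ be the suffix of $g$ that cancels in the product
$gh$. Then $g=x^{-1}y$, $h=y^{-1}z$ and $(gh)^{-1}=z^{-1}x$, where all three
concatenations are reduced. As $f$ changes sign under inversion,
\[
f(g)+f(h)-f(gh)=e(x,y)+e(y,z)+e(z,x).
\]
Either one of $x,y,z$ is empty, or two of them begin with letters of the same
sign. In both cases one of the three terms on the right is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Until the end of the proof of Proposition~\ref{prop:key}, the subgroup $H$ is
finitely generated and of infinite index. We need two lemmas on words.

\begin{lemma}\label{lem:killer}
There is a positive word $u$ that occurs in no element of $H$.
\end{lemma}

\begin{proof}
Fix a finite symmetric generating set of $H$. Let $K=\{v_1,\dots,v_r\}$ consist
of the coset $H$ and the cosets $Hx$, where $x$ is a prefix of a generator.
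Every prefix $x$ of a concatenation of generators satisfies $Hx\in K$, and this
property survives the deletion of a cancelling pair of letters. So it holds for
every prefix of every reduced word in $H$.

For any right coset $v$, the set $V=\{vy\mid y\text{ a positive word}\}$ is
infinite. Indeed, each basis element maps $V$ injectively into itself. If $V$
were finite, it would therefore be $\Ga$-invariant, and so equal to the infinite
set $H\backslash\Ga$.

We can thus choose positive words $y_1,\dots,y_r$, one after the other, such
that $v_iy_1\cdots y_i\notin K$ for each $i$. Put $u=y_1\cdots y_r$. Suppose
that a reduced word in $H$ begins with the concatenation $xu$. Then $Hx=v_i$ for
some $i$, and the coset of the prefix $xy_1\cdots y_i$ is not in $K$, a
contradiction.
\end{proof}

Fix such a word $u$ and two distinct basis elements $a,b$. With $N=|u|+2$, set
\[
p=a^Nbua,\qquad q=ab,\qquad w_j=p\,b^jq\quad(j\geq3).
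\]

\begin{lemma}\label{lem:words}
The family $(w_j)_{j\geq3}$ is non-overlapping.
\end{lemma}

\begin{proof}
Suppose that an occurrence of $w_j$ starts at a position within an occurrence of
$w_i$. Since $w_i$ ends in $b$, the prefix $a^N$ of $w_j$ lies entirely within
$w_i$. By the choice of $N$, the word $a^N$ occurs in $w_i$ only as a prefix. So
the two occurrences start at the same position. One of them continues after $p$
with $b^ia$ and the other with $b^ja$, whence $i=j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $c\in\ell^\infty$ define
\[
f_c=\sum_{k\geq1}\frac{c_k}{2}\,\bigl(C_{w_{2k+1}}-C_{w_{2k+2}}\bigr).
\]
This is linear in $c$. Each $w_j$ contains $u$, and $H$ is closed under
inversion, so no $w_j^{\pm1}$ occurs in an element of $H$. Thus $f_c|_H=0$.
Lemmas~\ref{lem:words} and~\ref{lem:upper} give $\deff f_c\leq\|c\|_\infty$.

For the other inequality fix $k\geq1$, and put $j=2k+1$, $g=w_j^2$ and
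$h=w_{j+1}^{-2}$. The word $g^m$ is tiled by $2m$ copies of $w_j$, and $h^m$ by
$2m$ copies of $w_{j+1}^{-1}$. By Lemma~\ref{lem:words} there are no further
occurrences, so
\[
f_c(g^m)=f_c(h^m)=mc_k\qquad(m\geq1).
\]
Writing $s=qp$, we have
\[
gh=(pb^jsb^jq)(pb^{j+1}sb^{j+1}q)^{-1}=(pb^j)\,t\,(pb^j)^{-1},
\qquad\text{where }t=s\,(bsb)^{-1}.
\]
The positive word $s$ begins and ends with $a$, so $t^m$ is reduced as written.
Its positive and its negative subwords have length at most $|s|+2$, whereas
$|w_i|=|s|+i\geq|s|+3$ for all $i\geq3$. Hence $f_c(t^m)=0$ for all $m\geq1$.

If $\beta$ is bounded, Lemma~\ref{lem:lower} therefore applies to $f_c+\beta$
and gives
\[
2m|c_k|-2\|\beta\|_\infty\leq2m\deff(f_c+\beta).
\]
Dividing by $2m$ and letting $m\to\infty$, we obtain
$|c_k|\leq\deff(f_c+\beta)$. This holds for every $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
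Since $\D(\ZZ)$ is infinite-dimensional, (iv) implies (iii), which implies (ii).
Proposition~\ref{prop:finite} shows that (ii) implies (i).

Assume (i). By Proposition~\ref{prop:key} and \eqref{eq:norm}, the map
$c\mapsto\omega_{f_c}$ is a linear isometric embedding of $\ell^\infty$ in
$\hb^2(\Ga,H;\RR)$. By the definition of the defect norm,
\[
(f_1,\dots,f_n)\longmapsto
\bigl(f_i(k)+f_i(l)-f_i(k+l)\bigr)_{1\leq i\leq n,\ k,l\in\ZZ}
\]
is a linear isometric embedding of $\oplus_\infty^n\D(\ZZ)$ in
$\ell^\infty(\{1,\dots,n\}\times\ZZ^2)$. Enumerating the countable index set
identifies this space with $\ell^\infty$, and the composition of the two
embeddings proves (iv).
\end{proof}

\end{document}
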